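\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{{\bar k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inj}{inj}

\title[The Cartan-Hadamard inequality under averaged curvature bounds]{The generalized Cartan-Hadamard inequality under a bound on the harmonic mean of the curvature}
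\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generalized Cartan-Hadamard inequality needs only an averaged curvature bound. Let $(M^n,g)$, $n\geq4$, be complete, simply connected and negatively curved. Suppose that the harmonic mean of $\Sec_g(u,e_1),\dots,\Sec_g(u,e_{n-2})$ is at most $\bk<0$ whenever $u,e_1,\dots,e_{n-2}$ are orthonormal. Then, at every volume, the isoperimetric profile of $M$ is at least that of the model space of curvature $\bk$, and only model balls give equality. No lower curvature bound is assumed, and single sectional curvatures may be arbitrarily close to $\bk/(n-2)$.

For small volumes in manifolds of bounded geometry, we obtain the same conclusion from the Laplacian comparison for distance functions alone. In that regime any power mean of order $q<1$ of $n-1$ nonpositive curvatures may be used, while $q=1$ may not.
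\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a Cartan-Hadamard manifold, that is, a complete and simply connected Riemannian manifold with $\Sec_g\leq0$. The generalized Cartan-Hadamard conjecture compares its isoperimetric profile $I_{(M,g)}$ with the profile $I_\bk$ of the space form $\mathbb M^n_\bk$ of curvature $\bk$: the bound $\Sec_g\leq\bk\leq0$ should imply $I_{(M,g)}\geq I_\bk$. Agnoletto, Da Silva, Nardulli and Resende \cite[Theorem 1.1]{ADNR1} proved this for small volumes when the Ricci curvature is bounded from below. The conjecture is now a theorem. The inequality is due to OpenAI \cite{OAI1}, and the equality case was completed in \cite{ADNR2}.

In these results the model space is dictated by the least curved tangent plane of $M$, however negative the other curvatures are. The purpose of this paper is to show that strongly curved planes compensate for weakly curved ones, with no loss in the inequality.

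To state our main result, suppose that $\Sec_g<0$, and let $1\leq j\leq n-1$ and $\bk<0$. We write $\Har_j\leq\bk$ if
\begin{equation}\label{eq:Har}
\left(\frac1j\sum_{i=1}^j\frac1{\Sec_g(u,e_i)}\right)^{-1}\leq\bk
\qquad\text{for all orthonormal vectors }u,e_1,\dots,e_j .
\end{equation}
This is a bound on the $j$-th intermediate Ricci curvature, with the harmonic mean in place of the arithmetic mean. For $j=1$ it says that $\Sec_g\leq\bk$, and it becomes weaker as $j$ increases.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$, $n\geq4$, be a Cartan-Hadamard manifold with $\Sec_g<0$ and $\Har_{n-2}\leq\bk<0$. Then
\[
I_{(M,g)}(v)\geq I_\bk(v)\quad\text{for every }v>0 .
\]
Moreover, a set $E$ of finite volume $v>0$ with $P_g(E)=I_\bk(v)$ is a geodesic ball of $M$, and it is isometric to a geodesic ball of $\mathbb M^n_\bk$.
\end{theorem}

\begin{remark}
The hypothesis is strictly weaker than $\Sec_g\leq\bk$ in every dimension $n\geq4$. There are manifolds which satisfy it, contain a model ball of any prescribed radius, and have $\sup\Sec_g$ as close to $\bk/(n-2)$ as we wish (Example~\ref{ex:gain}). The theorem becomes false if the harmonic mean is replaced by the arithmetic mean (Example~\ref{ex:Cayley}).
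\end{remark}

In the small volume regime of \cite{ADNR1} we can weaken the hypothesis further. Let $r_p$ be the distance from $p$, and let $(n-1)\ct_\bk(r)$ be the mean curvature of a sphere of radius $r$ in $\mathbb M^n_\bk$.

\begin{theorem}\label{thm:small}
For each $n\geq2$ there is $c_n>0$ with the following property. Let $(M^n,g)$ be complete, and let $\rho>0$ and $\bk\in\R$ satisfy $\inj(M)\geq\rho$, $|\Sec_g|\leq\rho^{-2}$ and $|\bk|\leq\rho^{-2}$. Suppose that
\begin{equation}\label{eq:LC}
\Delta r_p\geq(n-1)\ct_\bk(r_p)\quad\text{on }B_\rho(p)\setminus\{p\},\text{ for every }p\in M .
\end{equation}
Then $I_{(M,g)}(v)\geq I_\bk(v)$ for every $v\in(0,c_n\rho^n]$. Moreover, a set $E$ of such a volume $v$ with $P_g(E)=I_\bk(v)$ is a geodesic ball of $M$, and it is isometric to a geodesic ball of $\mathbb M^n_\bk$.
\end{theorem}

Here $M$ need not be simply connected, and its curvature may change sign. Theorem~\ref{thm:small} contains \cite[Theorem 1.1]{ADNR1}, because the hypotheses of that result give $\inj(M)=\infty$, a two-sided curvature bound, and \eqref{eq:LC}. It also tells us exactly which power means may replace the sectional curvature there.

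\begin{corollary}\label{cor:power}
Let $0<q<1$ and $\bk<0$. Let $(M^n,g)$ be a Cartan-Hadamard manifold with $\Ric_g\geq(n-1)\underline k$ such that, for every orthonormal basis $u,e_1,\dots,e_{n-1}$,
\begin{equation}\label{eq:power}
\left(\frac1{n-1}\sum_{i=1}^{n-1}|\Sec_g(u,e_i)|^q\right)^{1/q}\geq|\bk| .
\end{equation}
Then the conclusions of Theorem~\ref{thm:small} hold for $v\leq v_0$, where $v_0=v_0(n,q,\underline k,\bk)>0$.
\end{corollary}

Power means increase with their order, so the corollary also covers all orders $q\leq0$, and in particular the condition $\Har_{n-1}\leq\bk$. For $q=1$, condition \eqref{eq:power} reads $\Ric_g\leq(n-1)\bk$, and the inequality can then fail at every volume (Example~\ref{ex:Einstein}).

\begin{remark}\label{rmk:open}
The natural endpoint would be Theorem~\ref{thm:main} under the hypothesis $\Har_{n-1}\leq\bk$. We neither prove nor disprove this. Under that hypothesis, and for $n\geq4$, Proposition~\ref{prop:full} gives the inequality at all volumes up to the factor $\sqrt{(n-2)/(n-1)}$, and with the sharp constant as $v\to\infty$. Corollary~\ref{cor:power} gives it exactly for small volumes when the Ricci curvature is bounded from below. On the other hand, the Sobolev inequality behind Theorem~\ref{thm:main} is false under $\Har_{n-1}\leq\bk$ (Example~\ref{ex:Sobolev}), so the index $n-2$ is optimal for that inequality.
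\end{remark}

\subsection{Brief history of the conjecture}
The classical cases are due to Weil \cite{Weil} and Bol \cite{Bol} for $n=2$, to Kleiner \cite{Kleiner} for $n=3$, and to Croke \cite{Croke} for $n=4$ and $\bk=0$. Small volumes were studied by Morgan and Johnson \cite{MJ}, by Druet \cite{Druet} under a strict bound on the scalar curvature, and in \cite{ADNR1}. In 2026, Chen, Ghomi and Wang \cite{CGW1,CGW2} proved the Euclidean comparison up to dimension nine, and Wheeler \cite{Wheeler} proved it in all dimensions when the variation of the curvature is controlled. OpenAI \cite{OAI1} obtained the inequality for all $n$ and all $\bk\leq0$ from a sharp Sobolev inequality on hypersurfaces, together with rigidity for bounded sets when $\bk=0$. Rigidity for all $\bk\leq0$ is proved in \cite{ADNR2}. For sharp filling inequalities in $\mathrm{CAT}(0)$ spaces, see \cite{OAI2,Lytchak}.

\subsection{Brief history of weaker curvature conditions}
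Croke's argument uses curvature only through the Jacobian of the exponential map. Kloeckner and Kuperberg \cite{KK2} made this explicit, and proved comparison theorems in dimensions two and four under conditions on that Jacobian. Inequality \eqref{eq:LC} is their condition $\mathrm{LCD}(\bk)$, restricted to short geodesics. Their theorem for $n=4$ and $\bk<0$, which requires the domain to be small, is the closest predecessor of Theorem~\ref{thm:small}. Unlike ours, it needs no lower curvature bound. A concave mean of sectional curvatures, the root-Ricci curvature, was used by Osserman and Sarnak \cite{OS} to estimate entropy and by Kloeckner and Kuperberg \cite{KK1} to study volume growth. We know of no earlier sharp comparison with $\mathbb M^n_\bk$, $\bk<0$, at all volumes under an averaged curvature bound.

\subsection{What is new?}
The proof in \cite{OAI1} rests on two consequences of $\Sec_g\leq\bk$: the Hessian comparison for $r_p$, and the fact that the radial map $M\to\mathbb M^n_\bk$ centered at $p$ is $1$-Lipschitz. Both may fail under our hypothesis. We observe that the two comparisons enter the Sobolev inequality only through one linear combination, and only through traces of that combination on subspaces of dimension at least $n-2$. Our main new ingredient is Lemma~\ref{lem:Jacobi}. It bounds this combination from below by an expression which is \emph{affine in the inverse of the Jacobi operator}, and which can therefore be summed over directions.

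The passage from that estimate to the Sobolev inequality in Section~\ref{sec:reduction} is the argument of \cite[Sections 2 and 3]{OAI1}, which is related to the balancing method of Li and Yau \cite{LY}. Our treatment of the equality case of Theorem~\ref{thm:main} begins as in \cite[Proposition 3.3]{ADNR2}. We include these arguments because the published statements do not apply under our hypothesis.

Theorem~\ref{thm:small} has an independent proof. It replaces the normal graphs of \cite[Lemma 4.1]{ADNR1} by a calibration, whose error terms are absorbed by the quantitative isoperimetric inequality of Fusco and Julin \cite{FJ}. No regularity theory is needed there. A similar calibration excess is used in $\R^n$ by Hensel and Laux \cite{HL}.

\subsection{Overview of the strategy of the proof}
Theorem~\ref{thm:main} is proved in three steps.
\begin{enumerate}
\item In Section~\ref{sec:Jacobi} we prove the estimate for Jacobi fields.
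\item In Section~\ref{sec:reduction} we deduce the sharp Sobolev inequality on hypersurfaces of $M$.
\item In Section~\ref{sec:all} we apply it to the constant function on the boundary of a set which minimizes a weighted isoperimetric deficit.
\end{enumerate}
Theorem~\ref{thm:small} and Corollary~\ref{cor:power} are proved in Section~\ref{sec:small}. Section~\ref{sec:sharp} contains the examples.

\subsection{AI disclosure}
This paper was written by an AI system.

\section{Notation}

All manifolds are smooth and without boundary, and $m:=n-1$. We write $\vol_g(E)$, $P_g(E)$ and $\partial^*E$ for the volume, the perimeter and the reduced boundary of a set $E$. Sets are identified when they differ by a null set. The profile $I_{(M,g)}(v)$ is the infimum of $P_g(E)$ over the sets of volume $v$. In $\R^n$ we write $|\Omega|$ and $P(\Omega)$, and $B_t$ is the ball of radius $t$ about the origin. The area of $\partial B_1$ is $\omega_m$.

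Let $s_\bk$ solve $s''+\bk s=0$ with $s(0)=0$ and $s'(0)=1$, and put $\ct_\bk:=s_\bk'/s_\bk$. A ball of radius $R$ in $\mathbb M^n_\bk$ has volume $V_\bk(R)=\omega_m\int_0^Rs_\bk^m$, and
\begin{equation}\label{eq:profile}
I_\bk(V_\bk(R))=\omega_ms_\bk(R)^m,\qquad I_\bk'(V_\bk(R))=m\ct_\bk(R).
\end{equation}
When $\bk>0$ we only consider volumes smaller than that of a hemisphere. By \eqref{eq:profile}, $I_\bk$ is increasing and strictly concave, with $I_\bk(0)=0$. Hence it is strictly subadditive, and
\begin{equation}\label{eq:Lip}
I_\bk(v)-I_\bk(v')\leq\frac{I_\bk(v)}v\,|v-v'|\qquad(v>0,\ v'\geq0).
\end{equation}
The deficit of a set of finite volume is $\cD(E):=P_g(E)-I_\bk(\vol_g(E))$.

Within the injectivity radius of a point $p$ we write $\log_p:=\exp_p^{-1}$, $r:=r_p$ and $\theta:=r^{-1}\log_p$. The volume density in normal coordinates at $p$ is $\vartheta$, and that of the model is $\vartheta_\bk:=(s_\bk(r)/r)^m$. Since $\Delta r=m/r+\partial_r\log\vartheta$, condition \eqref{eq:LC} implies
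\begin{equation}\label{eq:density}
\vartheta\geq\vartheta_\bk\quad\text{for }r<\rho .
\end{equation}
Let $\gamma:[0,r]\to M$ be a unit speed radial geodesic from $p$. If $Y$ is the Jacobi field with $Y(0)=0$ and $Y(r)=w\perp\gamma'(r)$, then
\begin{equation}\label{eq:dictionary}
\Hess r(w,w)=\langle Y'(r),Y(r)\rangle,\qquad d\theta(w)=Y'(0).
\end{equation}

\section{Preliminary results}

We begin with a lemma that will finish both equality cases.

\begin{lemma}\label{lem:rigid}
Suppose that \eqref{eq:LC} holds for some $\rho\leq\inj(M)$, where $\rho=\infty$ is allowed if $\bk\leq0$. If $\vartheta=\vartheta_\bk$ on a ball $B_R(p)$ with $R<\rho$, then $B_R(p)$ is isometric to a ball of radius $R$ in $\mathbb M^n_\bk$.
\end{lemma}

\begin{proof}
Fix a unit speed geodesic with $\gamma(0)=p$, a number $r\in(0,R)$, and an orthonormal basis $w_1,\dots,w_m$ of $\gamma'(r)^\perp$. For $t$ near $0$, let $Y_{i,t}$ be the Jacobi field with $Y_{i,t}(t)=0$ and $Y_{i,t}(r)=w_i$, and put $Y_i:=Y_{i,0}$. The Jacobi field $Z_i:=\partial_tY_{i,t}|_{t=0}$ satisfies $Z_i(0)=-Y_i'(0)$ and $Z_i(r)=0$. The Wronskian of $Z_i$ and $Y_i$ is constant, so $\langle Z_i'(r),w_i\rangle=|Y_i'(0)|^2$.

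By \eqref{eq:LC} with center $\gamma(t)$, the function
\[
t\longmapsto\sum_i\langle Y_{i,t}'(r),w_i\rangle-m\ct_\bk(r-t)
\]
is nonnegative. It vanishes at $t=0$ because $\vartheta=\vartheta_\bk$. Its derivative there is therefore zero, which gives $\sum_i|Y_i'(0)|^2=m/s_\bk(r)^2$. Thus the restriction of $s_\bk(r)\,d\theta$ to $\gamma'(r)^\perp$ has squared Hilbert--Schmidt norm $m$. Its determinant has absolute value $\vartheta_\bk/\vartheta=1$. By the equality case of the arithmetic-geometric mean inequality, it is an isometry. Hence $g=dr^2+s_\bk(r)^2|d\theta|^2$ on $B_R(p)$.
\end{proof}

The next lemma is the usual density estimate, in the form we need.

\begin{lemma}\label{lem:pieces}
Let $M$ be complete and $0<r_0<\inj(M)$. Suppose that $P_g(F)\geq c_0\vol_g(F)^{m/n}$, with $c_0>0$, whenever $F$ lies in a ball of radius $r_0$. Let $E$ have finite perimeter and volume $v\in(0,\infty)$, and suppose that $\cD(E)\leq\cD(F)$ for all $F\subset E$. Put
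\[
v_1:=\min\left\{\frac{c_0r_0}{4n},\ \frac{c_0v}{2I_\bk(v)}\right\}^n .
\]
Then $E$ is a finite disjoint union of sets $E_j$ with
\[
\vol_g(E_j)\geq v_1,\qquad\diam E_j\leq4r_0v/v_1,\qquad P_g(E)=\sum_jP_g(E_j).
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the support of the measure $\vol_g|_E$. Fix $x\in\mathcal S$ and put $f(t):=\vol_g(E\cap B_t(x))$, which is positive for $t>0$. For almost every $t<r_0$,
\[
P_g(E\cap B_t(x))=P_g(E)-P_g(E\setminus B_t(x))+2f'(t).
\]
The minimality of $E$ and \eqref{eq:Lip} then give $c_0f^{m/n}\leq I_\bk(v)f/v+2f'$. As long as $f^{1/n}\leq c_0v/(2I_\bk(v))$, it follows that $(f^{1/n})'\geq c_0/(4n)$. Hence $f(r_0)\geq v_1$.

A maximal $2r_0$-separated subset of $\mathcal S$ thus has at most $v/v_1$ points. The open balls of radius $2r_0$ about these points cover $\mathcal S$, which is therefore compact. Let the $E_j$ be the parts of $E$ in the connected components of the union of these balls. They lie at positive distance from each other, and they have the stated properties.
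\end{proof}

Fusco and Julin \cite[Theorem 1.1]{FJ} proved the following. If $\Omega\subset\R^n$ has finite perimeter, $|\Omega|=|B_1|$ and $D:=P(\Omega)-P(B_1)$, then there is $y\in\R^n$ such that
\begin{equation}\label{eq:FJ}
|\Omega\mathbin\triangle B_1(y)|^2+\int_{\partial^*\Omega}\left|\nu-\frac{x-y}{|x-y|}\right|^2d\cH^m\leq C(n)D,
\end{equation}
where $\nu$ is the outer normal. We need a consequence centered at the barycenter.

\begin{lemma}\label{lem:FJ}
If in addition $\Omega\subset B_L$ and $\int_\Omega x\,dx=0$, then
\[
\Gamma:=\int_{\Omega\mathbin\triangle B_1}\bigl||x|-1\bigr|\,dx\leq C(n,L)\,D .
\]
\end{lemma}

\begin{proof}
Since $\Gamma\leq C(n,L)$, we may assume that $D$ is small. Then $B_1(y)$ meets $\Omega$, so $|y|\leq L+1$. Comparing barycenters gives $|B_1||y|\leq(L+2)|\Omega\mathbin\triangle B_1(y)|\leq C\sqrt D$. By the divergence theorem, half of the boundary integral in \eqref{eq:FJ} equals
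\[
P(\Omega)-\int_\Omega\frac{m\,dx}{|x-y|}=D+m\int_{\Omega\mathbin\triangle B_1(y)}\left|\frac1{|x-y|}-1\right|dx .
\]
Hence $\int_{\Omega\mathbin\triangle B_1(y)}\bigl||x-y|-1\bigr|\,dx\leq CD$. On $B_1\mathbin\triangle B_1(y)$ we have $\bigl||x|-1\bigr|\leq|y|$. Therefore
\[
\Gamma\leq CD+|y|\,|\Omega\mathbin\triangle B_1(y)|+|y|\,|B_1\mathbin\triangle B_1(y)|\leq C'D.\qedhere
\]
\end{proof}

\section{The comparison for Jacobi fields}\label{sec:Jacobi}

In Sections~\ref{sec:Jacobi}--\ref{sec:all} we rescale the metric so that $\bk=-1$. In the next lemma the matrices $K(t)$ need not commute, and no bound on their eigenvalues enters the estimate.

\begin{lemma}\label{lem:Jacobi}
Let $K(t)$, $0\leq t\leq r$, be a smooth family of positive definite symmetric matrices, and let $w$ be a unit vector. Let $Y$ solve
\[
Y''=KY,\qquad Y(0)=0,\qquad Y(r)=(\sinh r)\,w .
\]
Put $\mu(t):=\langle K(t)^{-1}w,w\rangle$, $y(t):=\sinh t$ and $G(t):=\sinh(r-t)/\sinh r$. Then, for $0\leq\eta\leq e^{-r}\sinh r$,
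\begin{equation}\label{eq:Jacobi}
\langle Y'(r),Y(r)\rangle-\sinh r\cosh r-\eta\bigl(|Y'(0)|^2-1\bigr)\geq\int_0^r(y^2+2\eta Gy)(1-\mu)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
All integrals are over $[0,r]$. We measure the deviation from the hyperbolic case by
\[
Z:=Y-yw,\qquad X:=K^{1/2}Y-yK^{-1/2}w,\qquad A:=\|Z'\|_{L^2},\qquad B:=\|X\|_{L^2}.
\]

\emph{Step 1: the index form.} We have $Z(0)=Z(r)=0$ and $y''=y$, so the integral of $y'\langle Z',w\rangle+y\langle Z,w\rangle$ vanishes. Also $\langle KY,Y\rangle=|X|^2+2y\langle Y,w\rangle-y^2\mu$. Hence
\begin{equation}\label{eq:index}
\begin{aligned}
\langle Y'(r),Y(r)\rangle&=\int\bigl(|Y'|^2+\langle KY,Y\rangle\bigr)\\
&=\sinh r\cosh r+\int y^2(1-\mu)+A^2+B^2 .
\end{aligned}
\end{equation}
This proves the case $\eta=0$. We will use the remainder $A^2+B^2$ to control $|Y'(0)|^2$.

\emph{Step 2: three pointwise inequalities.} Let $f:=|Y|$ and $\lambda:=|K^{1/2}Y|$. Since $|Y|^2$ is convex and $Y\not\equiv0$, the function $f$ is positive on $(0,r]$. It is smooth on $[0,r]$, with $f'(0)=|Y'(0)|$ and $f''\geq\lambda^2/f$. We claim that
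\begin{align}
f-f''&\leq|Z|+|X|,\label{eq:p1}\\
y(1-\mu)&\leq|Z|+|X|,\label{eq:p2}\\
f''-f&\geq y(1-\mu)-\tfrac54|Z|^2/y.\label{eq:p3}
\end{align}

If $\lambda\geq f$, the left side of \eqref{eq:p1} is nonpositive. If $\lambda<f$, then
\[
\lambda^2=\langle K^{1/2}Y,X\rangle+y\langle Y,w\rangle\geq y\langle Y,w\rangle-f|X|,
\]
and so $f-f''\leq\langle Z,Y\rangle/f+|X|$. This proves \eqref{eq:p1}.

If $\mu>1$, then \eqref{eq:p2} is trivial. If $\mu\leq1$, it follows from $|K^{-1/2}w|^2=\mu$ and
\[
y(1-\mu)=\langle X,K^{-1/2}w\rangle-\langle Z,w\rangle .
\]

For \eqref{eq:p3}, write $f=\tau^2y$ and $|\langle Y,w\rangle|=cf$, where $\tau>0$ and $0\leq c\leq1$. By Cauchy--Schwarz, $\lambda^2\mu\geq c^2f^2$. Thus $f''+y\mu\geq\lambda^2/f+y\mu\geq2c\tau y$, that is,
\[
f''-f\geq y(1-\mu)-y(1+\tau^2-2c\tau).
\]
On the other hand, $|Z|^2\geq y^2(1+\tau^4-2c\tau^2)$. It remains to check that
\[
1+\tau^2-2c\tau\leq\tfrac54(1+\tau^4-2c\tau^2).
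\]
Both sides are affine in $c$. For $c=1$ the inequality follows from $|1-\tau|\leq|1-\tau^2|$. For $c=0$ the difference of the two sides is $\frac14\tau^4+(\tau^2-\frac12)^2\geq0$. The claim is proved.

\emph{Step 3: the initial velocity.} Put
\[
d:=1-f'(0),\qquad N:=\int G\,(|Z|+|X|),\qquad\ell:=\int G\left(y(1-\mu)-\frac{5|Z|^2}{4y}\right).
\]
Two integrations by parts give $d=\int G(f''-f)$. By \eqref{eq:p1}--\eqref{eq:p3} we have $d\geq-N$, $\ell\leq N$ and $d\geq\ell$. Also $d\leq1$. It follows that
\begin{equation}\label{eq:velocity}
|Y'(0)|^2-1=d^2-2d\leq N^2-2\ell .
\end{equation}
Indeed, this is clear if $|d|\leq N$. Otherwise $N<d\leq1$. Since $x^2-2x$ decreases for $x\leq1$, we then have $d^2-2d\leq N^2-2N\leq N^2-2\ell$.

\emph{Step 4: absorbing the errors.} By \eqref{eq:index} and \eqref{eq:velocity}, it suffices to prove
\begin{equation}\label{eq:absorb}
\frac52\,\eta\int\frac{G|Z|^2}y+\eta N^2\leq A^2+B^2 .
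\end{equation}
We have $\eta\leq\frac12$, $G\leq e^{-t}$ and $2\eta G\leq2e^{-r}\sinh(r-t)\leq e^{-t}$. With $z:=1-e^{-2t}$, an integration by parts gives
\[
0\leq\int\left|Z'-\frac{z'}zZ\right|^2=A^2+\int\frac{z''}z|Z|^2=A^2-2\int\frac{e^{-t}|Z|^2}y .
\]
So the first term of \eqref{eq:absorb} is at most $\frac58A^2$. Next, $Z(0)=0$ implies $\int e^{-t}|Z|\leq\int e^{-t}|Z'|$. By Cauchy--Schwarz, $N\leq(A+B)/\sqrt2$, and so
\[
\eta N^2\leq\tfrac14(A+B)^2\leq\tfrac38A^2+\tfrac34B^2 .
\]
Adding the two bounds proves \eqref{eq:absorb}.
\end{proof}

For $p\in M$, $x\neq p$ and $\eta\geq0$, define a quadratic form on $(\nabla r)^\perp\subset T_xM$ by
\[
T_\eta(w):=\sinh^2r\,\bigl(\Hess r(w,w)-\coth r\,|w|^2\bigr)-\eta\bigl(\sinh^2r\,|d\theta(w)|^2-|w|^2\bigr).
\]

\begin{proposition}\label{prop:trace}
Let $M$ be a Cartan-Hadamard manifold with $\Sec_g<0$ and $\Har_j\leq-1$. If $0\leq\eta\leq e^{-r}\sinh r$, then $\tr_\Pi T_\eta\geq0$ for every subspace $\Pi\subset(\nabla r)^\perp$ of dimension at least $j$. In particular, \eqref{eq:LC} holds with $\bk=-1$ and $\rho=\infty$.
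\end{proposition}

\begin{proof}
Let $w_1,\dots,w_l$ be an orthonormal basis of $\Pi$, and transport it along the geodesic $\gamma$ from $p$ to $x$. In a parallel frame of $\gamma'^\perp$, the Jacobi equation is $Y''=KY$ with $K=-R(\cdot,\gamma')\gamma'>0$. The sum $\sum_i\langle K^{-1}w_i,w_i\rangle$ is at most the sum of the $l$ largest eigenvalues of $K^{-1}$. Since $l\geq j$, condition \eqref{eq:Har} applied to eigenvectors of $K$ shows that this is at most $l$. By \eqref{eq:dictionary}, the left side of \eqref{eq:Jacobi} for $w=w_i$ is $T_\eta(w_i)$. Summing over $i$ proves the first assertion. The second is the case $\eta=0$, $l=m$.
\end{proof}

\section{Main reduction}\label{sec:reduction}

In this section $M$ is as in Theorem~\ref{thm:main}, so $m\geq3$. We turn Proposition~\ref{prop:trace} into a Sobolev inequality, following \cite{OAI1}. Put
\[
a:=\frac{m-2}2,\qquad2^*:=\frac{2m}{m-2}=2+\frac2a,\qquad S:=\frac{am}2\,\omega_m^{2/m}.
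\]
Thus $S$ is the sharp constant in the inequality $\|\nabla u\|_2^2\geq S\|u\|_{2^*}^2$ on $\R^m$.

Let $\Sigma\subset M$ be a smooth embedded hypersurface, not necessarily complete or connected. Let $\nu$ be a local unit normal and $h:=\frac1m\dv_\Sigma\nu$. Define
\[
Q(u):=\int_\Sigma\left(|\nabla_\Sigma u|^2+\frac{am}2(h^2-1)u^2\right).
\]

\begin{theorem}\label{thm:Sobolev}
Every compactly supported Lipschitz function $u$ on $\Sigma$ satisfies $Q(u)\geq S\|u\|_{2^*}^2$.
\end{theorem}

We use the stereographic maps of \cite{OAI1}, in a different parametrization. For $p\in M$ and $\alpha\in(0,\pi)$, put
\[
W:=\cosh r-\cos\alpha,\qquad\psi:=\frac{\sin\alpha}W,\qquad
\Phi:=\left(\psi\sinh r\;\theta,\ \frac{\cos\alpha\cosh r-1}W\right).
\]
These are smooth on $M$, and $\Phi$ takes values in the unit sphere of $T_pM\oplus\R$. Writing $\Phi=(\sin\phi\;\theta,\cos\phi)$ with $\phi=\phi(r)$, one finds $|\phi'|=\psi$. Therefore
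\begin{equation}\label{eq:dPhi}
|d\Phi(e)|^2=\psi^2\bigl(dr(e)^2+\sinh^2r\,|d\theta(e)|^2\bigr)\qquad(e\in T_xM,\ x\neq p).
\end{equation}

\begin{lemma}\label{lem:Hardy}
For all $p$ and $\alpha$, and every compactly supported $u\in W^{1,2}(\Sigma)$,
\begin{equation}\label{eq:Hardy}
Q(u)\geq\int_\Sigma\left(\frac a2u^2|\nabla_\Sigma\Phi|^2+|\nabla_\Sigma u+au\nabla_\Sigma\log W|^2+\frac{am}2(h-\partial_\nu\log W)^2u^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $\beta:=\partial_\nu\log W$. We expand the middle square, integrate by parts, and use $a+1=m/2$. The left side of \eqref{eq:Hardy} minus the right side then equals $\frac a2\int_\Sigma Ju^2$, where
\[
J:=m(h^2-1)+\frac{2\Delta_\Sigma W}W-\frac{m|\nabla_\Sigma W|^2}{W^2}-m(h-\beta)^2-|\nabla_\Sigma\Phi|^2 .
\]
We show that $J\geq0$ at each $x\neq p$. Let $e_1,\dots,e_m$ be an orthonormal basis of $T_x\Sigma$, and let $w_i$ be the component of $e_i$ orthogonal to $\nabla r$. By direct computation and \eqref{eq:dPhi},
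\begin{align*}
\Delta_\Sigma W&=m\cosh r-mh\beta W+\sinh r\sum_i\bigl(\Hess r(w_i,w_i)-\coth r\,|w_i|^2\bigr),\\
|\nabla_\Sigma W|^2&=\sinh^2r-\beta^2W^2,\\
|\nabla_\Sigma\Phi|^2&=m\psi^2+\psi^2\sum_i\bigl(\sinh^2r\,|d\theta(w_i)|^2-|w_i|^2\bigr).
\end{align*}
Since $2W\cosh r-\sinh^2r-W^2=\sin^2\alpha$, all the terms of $J$ cancel except the two sums. We are left with
\[
J=\frac2{W\sinh r}\sum_iT_\eta(w_i),\qquad\text{where }\eta:=\frac{\sin^2\alpha\,\sinh r}{2W}.
\]
Now $2e^{-r}W-\sin^2\alpha=(e^{-r}-\cos\alpha)^2\geq0$. Hence $\eta\leq e^{-r}\sinh r$, which is exactly the range covered by Proposition~\ref{prop:trace}.

Choose the basis so that $e_1,\dots,e_{m-1}$ are orthogonal to $\nabla r$, and let $\Pi$ be their span. Then $w_m$ is orthogonal to $\Pi$ and has length $c:=|\langle\nu,\nabla r\rangle|$. Thus
\[
\sum_iT_\eta(w_i)=(1-c^2)\tr_\Pi T_\eta+c^2\tr_{(\nabla r)^\perp}T_\eta .
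\]
Both traces are nonnegative by Proposition~\ref{prop:trace}, because $\dim\Pi=n-2$.
\end{proof}

The following balancing lemma is proved in \cite[Section 2]{OAI1} by a fixed point argument. We give a short variational proof.

\begin{lemma}\label{lem:balance}
If $\sigma$ is a compactly supported probability measure on $M$ without atoms, then $\int\Phi\,d\sigma=0$ for some $p$ and $\alpha$.
\end{lemma}

\begin{proof}
The gradient of $\log\psi$ with respect to $(p,\alpha)$ is $\Phi/\sin\alpha$. So it suffices to show that $\int\log\psi\,d\sigma$ attains a maximum on $M\times(0,\pi)$. This function tends to $-\infty$ as $p\to\infty$, uniformly in $\alpha$. Choose $\varepsilon>0$ with $\sigma(B_\varepsilon(p))\leq\frac14$ for all $p$. We have $\psi\leq2/\sin\alpha$ everywhere, and $\psi\leq\sin\alpha/(\cosh\varepsilon-1)$ outside $B_\varepsilon(p)$. Hence $\int\log\psi\,d\sigma\leq C+\frac12\log\sin\alpha$, which tends to $-\infty$ as $\alpha\to0$ or $\alpha\to\pi$.
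\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
Points of $\Sigma$ have zero capacity. After removing one point from each compact component, we may assume that $\Sigma$ has no compact component. Let $U\Subset\Sigma$ be open and nonempty, and let $S_U$ be the infimum of $Q(u)$ over $u\in W^{1,2}_0(U)$ with $\|u\|_{2^*}=1$. By Lemma~\ref{lem:Hardy}, $S_U\geq0$. Suppose that $S_U<S$.

We first show that the infimum is attained. A minimizing sequence $u_i$ is bounded in $W^{1,2}_0(U)$. We may assume that it converges to some $u$ weakly, in $L^2$, and almost everywhere. Put $t:=\int|u|^{2^*}\in[0,1]$. By the Brezis--Lieb lemma \cite{BL}, $\int|u_i-u|^{2^*}\to1-t$. Aubin's inequality \cite{Aubin1} states that, for every $\varepsilon>0$,
\[
(S-\varepsilon)\|f\|_{2^*}^2\leq\|\nabla_\Sigma f\|_2^2+C_{\varepsilon,U}\|f\|_2^2\qquad(f\in W^{1,2}_0(U)).
\]
Since $Q(u_i)=Q(u)+\|\nabla_\Sigma(u_i-u)\|_2^2+o(1)$, we obtain
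\[
S_U\geq Q(u)+S(1-t)^{2/2^*}\geq S_Ut^{2/2^*}+S(1-t)^{2/2^*}\geq S_Ut+S(1-t).
\]
Hence $t=1$, and $u$ is a minimizer.

Apply Lemma~\ref{lem:balance} to $d\sigma=|u|^{2^*}d\cH^m$, and let $\varphi$ be a coordinate of the resulting map $\Phi$, so that $\int\varphi\,d\sigma=0$. Testing the Euler--Lagrange equation of $u$ against $u\varphi$ and $u\varphi^2$, and using Taylor's formula, we get
\begin{equation}\label{eq:expand}
\begin{aligned}
Q\bigl(u(1+\varepsilon\varphi)\bigr)&=Q(u)\left(1+\varepsilon^2\int\varphi^2d\sigma\right)+\varepsilon^2\int_\Sigma u^2|\nabla_\Sigma\varphi|^2,\\
\|u(1+\varepsilon\varphi)\|_{2^*}^2&=1+(2^*-1)\varepsilon^2\int\varphi^2d\sigma+o(\varepsilon^2).
\end{aligned}
\end{equation}
By minimality, $\int_\Sigma u^2|\nabla_\Sigma\varphi|^2\geq\frac2aQ(u)\int\varphi^2d\sigma$. Summing over the coordinates gives
\begin{equation}\label{eq:stable}
\frac a2\int_\Sigma u^2|\nabla_\Sigma\Phi|^2\geq Q(u).
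\end{equation}
Together with \eqref{eq:Hardy}, this forces $\nabla_\Sigma(W^au)=0$ on $\Sigma$, where $u$ is extended by zero. As $u$ has compact support and $\Sigma$ has no compact component, $u=0$. This is a contradiction.
\end{proof}

\section{Proof for arbitrary volumes}\label{sec:all}

We now prove Theorem~\ref{thm:main}, writing $I:=I_{-1}$. We use the standard regularity theory of almost minimal boundaries; see \cite[Part III]{Maggi}, and \cite{Morgan} for the Riemannian setting. Suppose that a bounded set $E$ of positive volume satisfies, for some $\Lambda\geq0$,
\begin{equation}\label{eq:almost}
P_g(E)\leq P_g(F)+\Lambda\vol_g(E\mathbin\triangle F)\quad\text{for all bounded }F .
\end{equation}
Then $\Sigma:=\partial^*E$ is an embedded hypersurface with H\"older continuous normal. The set $\overline\Sigma\setminus\Sigma$ is compact, is empty if $n\leq7$, and has Hausdorff dimension at most $n-8$ otherwise. Moreover $\cH^m(\Sigma\cap B_t(x))\leq Ct^m$. If the weak mean curvature of $\Sigma$ is the restriction of a smooth function on $M$, then $\Sigma$ is smooth by elliptic regularity.

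In that case, \emph{Theorem~\ref{thm:Sobolev} and inequality \eqref{eq:Hardy} hold for the restriction to $\Sigma$ of any $u\in C^\infty(M)$}. To see this, cover $\overline\Sigma\setminus\Sigma$ by finitely many balls $B_{t_i}(x_i)$ with $\sum t_i^{m-2}<\varepsilon<1$. Let $\zeta_i:M\to[0,1]$ be $t_i^{-1}$-Lipschitz, equal to $0$ on $B_{t_i}(x_i)$ and to $1$ outside $B_{2t_i}(x_i)$. Then $\zeta:=\min_i\zeta_i$ has compact support in $\Sigma$, and
\[
\int_\Sigma|\nabla_\Sigma\zeta|^2+\cH^m(\Sigma\cap\{\zeta\neq1\})\leq C\varepsilon .
\]
We apply the two inequalities to $\zeta u$ and let $\varepsilon\to0$.

\subsection{The inequality}
Intersecting a set of finite volume with a geodesic ball $B_t(o)$ does not increase its perimeter. This follows from the divergence theorem for $\nabla r_o$ outside the ball, since $\Delta r_o\geq0$. So if the inequality fails, there is a bounded set $E_0$ with $\cD(E_0)<0$.

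Choose $\chi\in C_c^\infty(M)$ with $0\leq\chi\leq1$ and $\chi=1$ on $E_0$, and minimize
\[
F\longmapsto P_g(F)-I\left(\int_F\chi\,d\vol_g\right)
\]
among bounded sets. By the preceding paragraph we may restrict to subsets of a fixed ball containing the support of $\chi$. Hence a minimizer $E$ exists. With $v:=\int_E\chi\,d\vol_g$, comparison with $E_0$ gives
\begin{equation}\label{eq:bad}
P_g(E)<I(v).
\end{equation}
In particular $v=V_{-1}(R)$ for some $R>0$.

By \eqref{eq:Lip}, the set $E$ satisfies \eqref{eq:almost} with $\Lambda=I(v)/v$. The first variation and \eqref{eq:profile} give $h=\chi\coth R$ on $\Sigma=\partial^*E$, for the outer normal. Hence $h^2-1\leq\sinh^{-2}R$. Theorem~\ref{thm:Sobolev} with $u=1$ yields
\[
\omega_m^{2/m}P_g(E)^{1-2/m}\leq\int_\Sigma(h^2-1)\leq\frac{P_g(E)}{\sinh^2R}.
\]
Thus $P_g(E)\geq\omega_m\sinh^mR=I(v)$, which contradicts \eqref{eq:bad}.

\subsection{The equality case}
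Let $E$ have volume $v=V_{-1}(R)>0$ and perimeter $I(v)$. Then $E$ minimizes $\cD$ among all sets of finite volume. Since $I(t)\geq c_0t^{m/n}$ for some $c_0>0$ and all $t$, the inequality just proved allows us to apply Lemma~\ref{lem:pieces}. Hence $E$ is bounded. As above, $E$ satisfies \eqref{eq:almost}, and now $h=\coth R$ on $\Sigma=\partial^*E$.

It follows that the positive constant $u$ with $\|u\|_{2^*}=1$ satisfies $Q(u)=S$. Choose $p$ and $\alpha$ by Lemma~\ref{lem:balance} for the normalized area measure of $\Sigma$. The expansions \eqref{eq:expand} hold because $u$ and $h$ are constant. Theorem~\ref{thm:Sobolev}, applied to the functions $u(1+\varepsilon\varphi)$, therefore gives \eqref{eq:stable}. Comparing with \eqref{eq:Hardy}, we find
\[
\nabla_\Sigma W=0\quad\text{and}\quad\partial_\nu\log W=\coth R>0\qquad\text{on }\Sigma .
\]
As $\nabla W=\sinh r\,\nabla r$, the outer normal of $E$ is $\nabla r$ at every point of $\partial^*E$. So, in polar coordinates at $p$, the distributional angular derivatives of the indicator function of $E$ vanish, and its radial derivative is nonpositive. Hence $E=B_{R'}(p)$ for some $R'>0$.

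By Proposition~\ref{prop:trace}, $m\coth R=\Delta r\geq m\coth R'$ on $\partial E$, so $R'\geq R$. By \eqref{eq:density}, $V_{-1}(R)=\vol_g(E)\geq V_{-1}(R')$. Thus $R'=R$ and $\vartheta=\vartheta_{-1}$ on $E$. Lemma~\ref{lem:rigid} completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof for small volumes}\label{sec:small}

We first treat sets whose diameter is controlled by their volume.

\begin{proposition}\label{prop:diam}
For each $L_0\geq1$ there is $c=c(n,L_0)>0$ with the following property. Let $M$, $\rho$ and $\bk$ be as in Theorem~\ref{thm:small}. Let $E$ have finite perimeter, volume $v\in(0,c\rho^n]$ and diameter at most $L_0v^{1/n}$. Then $\cD(E)\geq0$. If $\cD(E)=0$, then $E$ is a geodesic ball isometric to a ball of $\mathbb M^n_\bk$.
\end{proposition}

\begin{proof}
\emph{Step 1: the center.} Fix $o\in E$ and put $d:=2L_0v^{1/n}$. For small $c$ we have $d<\rho/10$. The vector field
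\[
p\longmapsto\int_{\log_pE}x\,dx\in T_pM
\]
is continuous on $\overline{B_d(o)}$. The function $r_o$ is convex on $B_\rho(o)$ by Hessian comparison. Hence $\langle\log_pz,\nabla r_o(p)\rangle\leq r_o(z)-d<0$ for $z\in E$ and $p\in\partial B_d(o)$. The field thus points inward along the boundary, and it vanishes at some point $p$.

Let $\Omega:=\log_pE\subset T_pM\cong\R^n$, which has barycenter $0$. Rescale $g$, and with it $\rho$, $\bk$ and $v$, so that $|\Omega|=|B_1|$. By Rauch's comparison theorem, $\Omega\subset B_L$ for some $L=L(n,L_0)\geq2$. Moreover $\delta:=\rho^{-2}$ is as small as we wish if $c$ is small. Below, $C$ denotes constants depending only on $n$ and $L_0$. In normal coordinates on $\overline{B_L}$, we have $|\vartheta-1|\leq C\delta$, and $g$ differs from the Euclidean metric by at most $C\delta$. By Gauss's lemma the two metrics differ only in the angular directions. Let $D$ and $\Gamma$ be the quantities attached to $\Omega$ in Lemma~\ref{lem:FJ}.

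\emph{Step 2: the calibration.} Let $\xi(r):=\min\{2r,1\}$, so that $\xi\partial_r$ is a Lipschitz vector field. For $b\in\{0,\bk\}$, put
\[
\phi_b(r):=\xi'(r)+m\xi(r)\ct_b(r)-m\ct_b(1).
\]
Then $\phi_0=n+1$ for $r<\frac12$, and $\phi_0=m(1/r-1)$ for $r>\frac12$. The function $\ct_\bk(r)-1/r$ is $C\delta$-Lipschitz on $[0,L]$ and vanishes at $0$. Therefore
\begin{equation}\label{eq:phi}
C^{-1}|r-1|\leq|\phi_0|\leq C|r-1|,\qquad|\phi_\bk-\phi_0|\leq C\delta|r-1|\qquad\text{on }[0,L].
\end{equation}
For small $\delta$, it follows that $\phi_\bk>0$ for $r<1$ and $\phi_\bk<0$ for $r>1$.

Let $\nu$ be the Euclidean outer normal of $\Omega$, and let $\nu_r$ be its radial component. The Euclidean divergence of $\xi\partial_r$ is $\phi_0+m$. The divergence theorem on $\Omega$ and on $B_1$ gives
\begin{equation}\label{eq:excess}
\mathcal E:=\int_{\partial^*\Omega}(1-\xi\nu_r)\,d\cH^m=D+\int_{\Omega\mathbin\triangle B_1}|\phi_0|\,dx .
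\end{equation}
The $g$-area element of $\partial^*\Omega$ is $\vartheta|\nu|_*\,d\cH^m$, where $|\nu|_*$ is the $g$-norm of $\nu$ regarded as a covector. Since the two metrics differ only in the angular directions,
\[
|\nu|_*\geq1-C\delta(1-\nu_r^2)\geq1-2C\delta(1-\xi\nu_r).
\]
Consequently
\[
P_g(E)-\int_E\dv_g(\xi\partial_r)\,d\vol_g=\int_{\partial^*\Omega}\vartheta\,(|\nu|_*-\xi\nu_r)\,d\cH^m\geq(1-C\delta)\,\mathcal E .
\]
Put $H:=m\ct_\bk(1)$. By \eqref{eq:LC} we have $\dv_g(\xi\partial_r)\geq\phi_\bk+H$, and so
\begin{equation}\label{eq:lower}
P_g(E)\geq(1-C\delta)\,\mathcal E+Hv+\int_\Omega\phi_\bk\vartheta\,dx .
\end{equation}

\emph{Step 3: conclusion.} We use the concavity of $I_\bk$, and then the divergence theorem on the unit ball of $\mathbb M^n_\bk$, to get
\[
I_\bk(v)\leq\omega_ms_\bk(1)^m+H\bigl(v-V_\bk(1)\bigr)=Hv+\int_{B_1}\phi_\bk\vartheta_\bk\,dx .
\]
Subtract this from \eqref{eq:lower}, and apply \eqref{eq:phi} and \eqref{eq:excess}:
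\begin{align*}
\cD(E)&\geq(1-C\delta)\,\mathcal E-\int_{\Omega\mathbin\triangle B_1}|\phi_\bk|\vartheta\,dx+\int_{B_1}\phi_\bk(\vartheta-\vartheta_\bk)\,dx\\
&\geq D-C\delta(D+\Gamma)+\int_{B_1}\phi_\bk(\vartheta-\vartheta_\bk)\,dx .
\end{align*}
By Lemma~\ref{lem:FJ}, $C\delta(D+\Gamma)\leq D/2$ for small $\delta$. The last integral is nonnegative by \eqref{eq:density}. Hence $\cD(E)\geq0$.

If $\cD(E)=0$, then $D=\Gamma=0$, so $E=B_1(p)$. Moreover $\vartheta=\vartheta_\bk$ on this ball, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\subsection{The inequality}
We prove Theorem~\ref{thm:small}, rescaling so that $\rho=1$. On unit balls the exponential maps are $2$-bi-Lipschitz. So the isoperimetric hypothesis of Lemma~\ref{lem:pieces} holds for all $r_0<1$, with $c_0=c_0(n)$. Also $I_\bk(v)\leq C(n)v^{m/n}$ for small $v$.

Let $E$ have finite perimeter and volume $v\in(0,c_n]$, and suppose that $E$ minimizes $\cD$ among its own subsets. Apply Lemma~\ref{lem:pieces} with $r_0=v^{1/n}$, for which $v/v_1\leq C(n)$. The pieces satisfy $\diam E_j\leq L_0\vol_g(E_j)^{1/n}$ with $L_0=L_0(n)$. If $c_n$ is small, Proposition~\ref{prop:diam} applies to each of them, and
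\begin{equation}\label{eq:sum}
P_g(E)=\sum_jP_g(E_j)\geq\sum_jI_\bk(\vol_g(E_j))\geq I_\bk(v).
\end{equation}

Now suppose that a set $E_0$ of volume at most $c_n$ has $\cD(E_0)<0$. Since $E_0$ has finite volume, its subsets with a given perimeter bound form a compact family in $L^1$. So $\cD$ attains a negative minimum among the subsets of $E_0$. A minimizer has positive volume and contradicts \eqref{eq:sum}.

\subsection{The equality case}
If $0<\vol_g(E)\leq c_n$ and $\cD(E)=0$, then $E$ minimizes $\cD$ among its subsets, and equality holds throughout \eqref{eq:sum}. By strict subadditivity there is only one piece. Proposition~\ref{prop:diam} then completes the proof of Theorem~\ref{thm:small}.\qed

\subsection{Proof of Corollary~\ref{cor:power}}
Rescale so that $\bk=-1$. We have $(n-1)\underline k\leq\Sec_g\leq0$ and $\inj(M)=\infty$, so it suffices to prove \eqref{eq:LC} up to a radius depending only on $n$, $q$ and $\underline k$.

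For a unit vector $u$, let $1+x_i$ be the eigenvalues of $K=-R(\cdot,u)u$ on $u^\perp$. They lie in $[0,(n-1)|\underline k|]$. On this range, strict concavity gives $(1+x)^q\leq1+q(x-\varepsilon x^2)$ for some $\varepsilon=\varepsilon(n,q,\underline k)>0$. Put $K_0:=K-\mathrm{Id}$. Condition \eqref{eq:power}, applied to eigenvectors, yields
\begin{equation}\label{eq:margin}
\tr K_0\geq\varepsilon\tr K_0^2 .
\end{equation}

Consider a radial geodesic of length $r$, a parallel unit normal field $w$, and the Jacobi field $Y$ with $Y(0)=0$ and $Y(r)=w$. Write $Y=yw+Z$ with $y=\sinh t/\sinh r$. Using $K\geq0$, and then $\int|Z'|^2\geq r^{-2}\int|Z|^2$, we obtain
\begin{align*}
\Hess r(w,w)&=\int_0^r\bigl(|Y'|^2+\langle KY,Y\rangle\bigr)\\
&\geq\coth r+\int_0^r\bigl(y^2\langle K_0w,w\rangle+2y\langle K_0w,Z\rangle+|Z'|^2\bigr)\\
&\geq\coth r+\int_0^ry^2\bigl(\langle K_0w,w\rangle-r^2|K_0w|^2\bigr).
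\end{align*}
Summing over an orthonormal basis and using \eqref{eq:margin}, we get $\Delta r\geq m\coth r$ for $r\leq\sqrt\varepsilon$.\qed

\section{On the sharpness of the hypotheses}\label{sec:sharp}

The first example shows how much weaker than $\Sec_g\leq\bk$ the hypothesis of Theorem~\ref{thm:main} is, even among manifolds in which equality is attained.

\begin{example}\label{ex:gain}
Let $n\geq4$, $R>0$ and $1/(n-2)<k<1$. Choose $L>1$ with $1/k+(n-3)/L<n-2$. Start from the metric $dr^2+f(r)^2|d\theta|^2$ on $\R^n$, where $f''=bf$, $f(0)=0$ and $f'(0)=1$. Here $b$ is smooth and nondecreasing, equal to $1$ on $[0,R]$ and to $L$ on $[R+1,\infty)$. Since $(f'^2-1)'=b\,(f^2)'$, all sectional curvatures lie in $[-L,-1]$, and they tend to $-L$ at infinity.

In normal coordinates $z$ at a distant point, add to the metric the tensor
\[
-\tfrac13(L-k)\,\chi(|z|)\,(z_1dz_2-z_2dz_1)^2 .
\]
Here $\chi$ takes values in $[0,1]$, equals $1$ near $0$, has very small support, and has $t|\chi'(t)|+t^2|\chi''(t)|$ uniformly small. A slowly varying function of $\log t$ will do. In the modified region, for orthonormal $u$ and $w$,
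\[
\Sec(u,w)=-L+\chi\,(L-k)\,\langle u\wedge w,\partial_1\wedge\partial_2\rangle^2
\]
up to an arbitrarily small error. So, up to such an error, each operator $-R(\cdot,u)u$ has one eigenvalue in $[k,L]$ and all the others equal to $L$. The new metric therefore satisfies $\Har_{n-2}\leq-1$. It contains a hyperbolic ball of radius $R$, and it has a plane of curvature close to $-k$.
\end{example}

\begin{example}\label{ex:Cayley}
In the Cayley hyperbolic plane, $n=16$ and $-R(\cdot,u)u$ has the eigenvalues $1$ and $4$, with multiplicities $8$ and $7$. Thus $\sup\Sec_g=-1$, while Theorem~\ref{thm:main} applies with $\bk=-28/19$. The arithmetic mean of any $14$ curvatures as in \eqref{eq:Har} is at most $-16/7$, but the comparison with $\mathbb M^{16}_{-16/7}$ is false. Indeed, the ratio of perimeter to volume of large balls tends to $8+2\cdot7=22$, whereas $I_{-16/7}(v)/v\to60/\sqrt7>22$.
\end{example}

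\begin{example}\label{ex:Einstein}
Complex hyperbolic space of real dimension $n\geq4$ satisfies $\Ric_g=m\bk$ for some $\bk<0$, and all its geodesic balls have $\cD<0$; compare \cite{MJ}. To see this, let $P$, $V$ and $mh=P'/P$ be the perimeter, volume and mean curvature of the ball of radius $r$. Its boundary is not umbilic, so the Riccati equation gives $h'<-h^2-\bk$. Hence $(h^2+\bk)P^{2/m}$ decreases strictly from its limit $\omega_m^{2/m}$ at $r=0$. It follows that
\[
\frac{dP}{dV}=mh<m\sqrt{(\omega_m/P)^{2/m}-\bk}.
\]
The profile $I_\bk$ satisfies the corresponding equality, so $P<I_\bk(V)$.
\end{example}

We finish with the hypothesis $\Har_{n-1}\leq\bk$ discussed in Remark~\ref{rmk:open}.

\begin{proposition}\label{prop:full}
Let $(M^n,g)$, $n\geq4$, be a Cartan-Hadamard manifold with $\Sec_g<0$ and $\Har_{n-1}\leq\bk<0$. Then, for every $v>0$,
\[
I_{(M,g)}(v)\geq\max\left\{\sqrt{\frac{n-2}{n-1}}\;I_\bk(v),\ (n-1)\sqrt{-\bk}\;v\right\}.
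\]
\end{proposition}

\begin{proof}
Put $t:=\sqrt{(n-2)/(n-1)}$. Dropping one term from the sum in \eqref{eq:Har} gives $\Har_{n-2}\leq t^2\bk$. By Theorem~\ref{thm:main}, scaling and concavity,
\[
I_{(M,g)}(v)\geq I_{t^2\bk}(v)=t^{-m}I_\bk(t^nv)\geq t\,I_\bk(v).
\]
The linear bound follows from the divergence theorem, since $\Delta r\geq m\sqrt{-\bk}$ by Proposition~\ref{prop:trace}.
\end{proof}

\begin{example}\label{ex:Sobolev}
Let $m\geq3$ and $(m-1)/m<k<1$, with $k<3/4$ if $m=3$. Let $g_0$ be the metric of $\mathbb M^m_{-k}$, and consider the metric $dt^2+\cosh^2(bt)\,g_0$ on $\R\times\mathbb M^m_{-k}$, where $b\geq1$. Each operator $-R(\cdot,u)u$ has one eigenvalue equal to $b^2$, and the others are at least $k$. So $\Har_{n-1}\leq-1$ for large $b$.

The hypersurface $\Sigma=\{t=0\}$ is totally geodesic, so $Q(u)=\int_\Sigma\bigl(|\nabla_\Sigma u|^2-\frac{m(m-2)}4u^2\bigr)$. If $m=3$, then $Q$ takes negative values, because the spectrum of $\Sigma$ begins at $k<3/4$. If $m\geq4$, the potential of $Q$ is strictly smaller than the potential $-km(m-2)/4$ of the conformal Laplacian of $\Sigma$. Aubin's concentrating test functions \cite{Aubin2} then give $Q(u)<S\|u\|_{2^*}^2$. In both cases the conclusion of Theorem~\ref{thm:Sobolev} fails.
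\end{example}

\begin{thebibliography}{99}

\bibitem{ADNR1} M. Agnoletto, M. F. Da Silva, S. Nardulli, and R. Resende. A proof of the Cartan-Hadamard conjecture for small volumes under a Ricci curvature lower bound. arXiv:2609.17093, 2026.

\bibitem{ADNR2} M. Agnoletto, M. F. Da Silva, S. Nardulli, and R. Resende. The generalized Cartan-Hadamard conjecture. arXiv:2610.37817, 2026.

\bibitem{Aubin1} T. Aubin. Probl\`emes isop\'erim\'etriques et espaces de Sobolev. \emph{J. Differential Geom.}, 11:573--598, 1976.

\bibitem{Aubin2} T. Aubin. \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire. \emph{J. Math. Pures Appl.}, 55:269--296, 1976.

\bibitem{Bol} G. Bol. Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen. \emph{Jber. Deutsch. Math.-Verein.}, 51:219--257, 1941.

\bibitem{BL} H. Brezis and E. Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88:486--490, 1983.

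\bibitem{CGW1} S. Chen, M. Ghomi, and P. Wang. The Cartan-Hadamard conjecture in dimension five. arXiv:2609.11005, 2026.

\bibitem{CGW2} S. Chen, M. Ghomi, and P. Wang. The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds. arXiv:2609.20517, 2026.

\bibitem{Croke} C. B. Croke. A sharp four dimensional isoperimetric inequality. \emph{Comment. Math. Helv.}, 59:187--192, 1984.

\bibitem{Druet} O. Druet. Sharp local isoperimetric inequalities involving the scalar curvature. \emph{Proc. Amer. Math. Soc.}, 130:2351--2361, 2002.

\bibitem{FJ} N. Fusco and V. Julin. A strong form of the quantitative isoperimetric inequality. \emph{Calc. Var. Partial Differential Equations}, 50:925--937, 2014.

\bibitem{HL} S. Hensel and T. Laux. The quantitative isoperimetric inequality: a calibration argument. arXiv:2606.17172, 2026.

\bibitem{Kleiner} B. Kleiner. An isoperimetric comparison theorem. \emph{Invent. Math.}, 108:37--47, 1992.

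\bibitem{KK1} B. R. Kloeckner and G. Kuperberg. A refinement of G\"unther's candle inequality. \emph{Asian J. Math.}, 19:121--134, 2015.

\bibitem{KK2} B. R. Kloeckner and G. Kuperberg. The Cartan-Hadamard conjecture and the Little Prince. \emph{Rev. Mat. Iberoam.}, 35:1195--1258, 2019.

\bibitem{LY} P. Li and S.-T. Yau. A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. \emph{Invent. Math.}, 69:269--291, 1982.

\bibitem{Lytchak} A. Lytchak. Euclidean filling inequalities in CAT(0) spaces. arXiv:2611.13159, 2026.

\bibitem{Maggi} F. Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{Morgan} F. Morgan. Regularity of isoperimetric hypersurfaces in Riemannian manifolds. \emph{Trans. Amer. Math. Soc.}, 355:5041--5052, 2003.

\bibitem{MJ} F. Morgan and D. L. Johnson. Some sharp isoperimetric theorems for Riemannian manifolds. \emph{Indiana Univ. Math. J.}, 49:1017--1041, 2000.

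\bibitem{OAI1} OpenAI. Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{OAI2} OpenAI. Sharp integral fillings in CAT(0) spaces. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{OS} R. Osserman and P. Sarnak. A new curvature invariant and entropy of geodesic flows. \emph{Invent. Math.}, 77:455--462, 1984.

\bibitem{Weil} A. Weil. Sur les surfaces \`a courbure n\'egative. \emph{C. R. Acad. Sci. Paris}, 182:1069--1071, 1926.

\bibitem{Wheeler} G. Wheeler. The Cartan-Hadamard isoperimetric inequality under controlled variation of curvature. arXiv:2609.14505, 2026.

\end{thebibliography}

\end{document}
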